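# Casimir forces for the ideal Bose gas in anisotropic lattices: surface universality classes and the origin of the alternating sign

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Casimir force in a condensed ideal Bose gas whose lattice dispersion vanishes as $p^{\alpha}$, $\alpha=2m$, in the direction normal to two parallel walls. Instead of prescribing a spectrum, we allow arbitrary finite-range changes of the layer potentials and interlayer hoppings at the walls, provided they bind no particles. We prove that such walls form exactly $2^m$ universality classes, and we derive the Casimir amplitude for every pair of classes in every dimension $d\ge2$. Each class carries a real charge. When $m(d-1)$ is large, like charges attract and opposite charges repel. Between walls of the same class, the force changes sign infinitely often with $d$ if and only if the charge is zero. The alternating sign known for Neumann walls is one such neutral case. An arbitrarily weak repulsive potential at both walls removes it and gives attraction for all $m$ and $d$.

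## 1. Introduction

A medium with long-ranged fluctuations exerts a force on the walls that confine it. At large separations this force usually depends only on a few general features of the medium and of the walls [1, 2]. The condensed ideal Bose gas is one of the few systems in which it can be derived from a microscopic Hamiltonian [3].

For a quadratic dispersion, mirror-symmetric bodies attract [4]. This rule fails in strongly anisotropic media. Repulsion was found at Lifshitz points [5], and in the imperfect Bose gas with a quartic dispersion the sign was shown to alternate with $d$ [6]. Both findings concern periodic boundary conditions. Napiórkowski and Jakubczyk [7] then treated the ideal gas with dispersion $|p_d|^\alpha$ and the Neumann spectrum $p_d=\pi n/D$. They obtained a closed amplitude whose sign oscillates with $d$ for every even $\alpha\ge4$.

The Neumann spectrum, however, describes a very special wall. An equation of order $2m$ needs $m$ conditions at each boundary, and on a lattice these are decided by the way the hoppings are terminated. For $\alpha=4$, the continuum Gaussian amplitude is also known for the conditions $\phi=\partial_n\phi=0$ on both walls, which were identified as the most stable ones by a scaling argument [5, 8]. Their emergence from truncated Toeplitz matrices goes back to Parter [9]. Several boundary conditions have been compared in the isotropic Brazovskii model [10], and the isotropic $\Box^m$ field theory has $2^m$ conformal boundary conditions [11]. These works do not give the force between general lattice walls, or say when its sign alternates.

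Here we address both questions for all even $\alpha$, which are the only exponents that finite-range hopping can produce. We obtain three results.

- Every non-binding wall belongs to one of $2^m$ classes. The leading Casimir energy and force depend on the walls only through their classes, Eqs. (18)–(19). The even-$\alpha$ amplitude of [7] and the uniaxial Gaussian amplitude of [5, 8] correspond to two particular pairs.
- The amplitude is governed by multipole moments of the walls. The error is exponentially small in $m(d-1)$, uniformly in the classes, Eq. (26). This gives a necessary and sufficient condition for persistent alternation between identical walls.
- Walls obtained by simply cutting the lattice attract for every $m$ and $d$. For $\alpha=4$ and $6$, so do all identical walls outside the Neumann and Dirichlet classes.

No analytic continuation in $d$ or $\alpha$ is used.

Section 2 defines the model and Sec. 3 classifies the walls. The force is derived in Sec. 4 and its sign is analyzed in Sec. 5. Section 6 contains a summary.

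## 2. Ideal Bose gas in a lattice slab

We set $\hbar$ and the lattice constant to one. The bulk dispersion is $\epsilon_\parallel(p_1,\dots,p_{d-1})+\epsilon_\perp(p_d)$, where

$$
\epsilon_\perp(p)=\sum_{|r|\le \ell}\epsilon_r e^{irp}=t\,p^{2m}+O(p^{2m+2}),\qquad t>0. \tag{1}
$$

The coefficients $\epsilon_r=\epsilon_{-r}$ are real, $\epsilon_\ell\ne0$, and $\epsilon_\perp(p)>0$ for $0<|p|\le\pi$.

The lateral dispersion is nonnegative and behaves as $t_0|\mathbf p_\parallel|^2$ near its only zero. It enters only through its density of states per unit area, which for $E\to0^+$ is

$$
d\varrho(E)=\frac{E^{\tau-1}[1+o(1)]}{(4\pi t_0)^{\tau}\,\Gamma(\tau)}\,dE,\qquad \tau=\frac{d-1}{2}. \tag{2}
$$

We use only (2) and the finiteness of $\int e^{-\beta E}d\varrho$, where $\beta=1/k_BT$. Thus $d\ge2$ may be any real number. We write

$$
s=m(d-1)=2m\tau .
$$

The slab consists of the layers $n=1,\dots,D-1$. Motion across it is governed by the matrix

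$$
(h_D)_{nn'}=\epsilon_{n-n'}+W_{nn'}+W'_{D-n,D-n'} . \tag{3}
$$

The walls $W,W'$ are real symmetric matrices supported on indices $1,\dots,w$, with $w\ge\ell$ fixed. Let $h$ and $h'$ be the half-line operators with a single wall $W$ or $W'$. We assume that the walls are non-binding:

**(W1)** $h_D\ge0$ for all large $D$.

**(W2)** Neither $h$ nor $h'$ has a square-summable null vector.

Condition (W1) is necessary for the slab to exist at chemical potential $\mu\to0^-$. It implies $h,h'\ge0$.

We take the lateral size to infinity and then let $\mu\to0^-$. The grand potential per unit area becomes

$$
\beta\omega(D)=\int d\varrho(E)\,\operatorname{Tr}\log\left(1-e^{-\beta(h_D+E)}\right). \tag{4}
$$

As in [3, 7], $\mu$ is held at its bulk value. Letting it follow the lowest level of the slab is a different problem [12].

## 3. Bulk and single-wall properties

The bulk free energy density $\omega_b$ is obtained from (4) by replacing $h_D$ with $\epsilon_\perp(p)$ and the trace with $\int_{-\pi}^{\pi}dp/2\pi$. The critical density is finite for $d>3-1/m$ [7], and $\mu=0$ then describes the condensed phase.

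Put $E=t\kappa^{2m}$ and consider the bulk equation

$$
\sum_r\epsilon_r u_{n+r}+Eu_n=0 . \tag{5}
$$

At $E=0$ its characteristic polynomial has a $2m$-fold root at $1$. It also has $\ell-m$ roots inside the unit circle and as many outside, which give the *fast* modes. For small $\kappa$ the multiple root splits and gives the *slow* modes $e^{\xi_jn}$, $j=0,\dots,2m-1$. The exponents are analytic in $\kappa$ and satisfy $\xi_{j+m}=-\xi_j$, with

$$
\xi_j=\eta_j\kappa+O(\kappa^3),\qquad \eta_j=-ie^{i\theta_j},\qquad \theta_j=\frac{(2j+1)\pi}{2m}. \tag{6}
$$

Note that $\operatorname{Re}\eta_j=\sin\theta_j>0$ for $j<m$. The slow, fast decaying and fast growing solutions belong to separated groups of eigenvalues of the transfer matrix. The projections onto these three spaces are therefore analytic in $E$.

### Classes of walls

A solution of $(h+E)u=0$ is determined by $u_1,\dots,u_{w+\ell}$, subject to the first $w$ equations. For $n>w-\ell$ it coincides with a solution of (5). Excluding the fast growing modes imposes $\ell-m$ further conditions. The remaining solutions form a space $\mathcal N(E)$ of dimension at least $m$.

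Each $u\in\mathcal N(0)$ is a polynomial of degree less than $2m$ plus an exponentially decaying term. By (W2), the polynomial determines $u$. Let $A$ be the set of degrees that occur. Then $|A|=\dim\mathcal N(0)\ge m$.

Take a smooth function $\chi(z)$ equal to $1$ for $z\le1$ and to $0$ for $z\ge2$, and put $\chi_L(n)=\chi(n/L)$. Let $u\in\mathcal N(0)$ have leading term $n^a$. The vector $h\chi_Lu$ vanishes outside $L-\ell\le n\le2L+\ell$. In that range, Taylor's formula and (1) give

$$
(h\chi_Lu)_n=L^{a-2m}\left[(-1)^mt\,(\chi z^a)^{(2m)}\big|_{z=n/L}+O(1/L)\right]. \tag{7}
$$

Suppose $v\in\mathcal N(0)$ had leading term $n^b$ with $a+b=2m-1$. Since $hv=0$, we have $\langle v,h\chi_Lu\rangle=0$. By (7), this quantity tends to

$$
(-1)^mt\int_0^\infty z^b(\chi z^a)^{(2m)}dz=(-1)^{m+b+1}t\,a!\,b!\ne0 ,
$$

a contradiction. Together with $|A|\ge m$, this proves that

$$
A\ \text{contains exactly one element of each pair }\{j,\,2m-1-j\},\quad j=0,\dots,m-1. \tag{8}
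$$

We call $A$ the *class* of the wall. There are $2^m$ sets satisfying (8). The same pairing labels the conformal boundary conditions in [11]. Four classes deserve names:

- hard, $\mathsf H=\{m,\dots,2m-1\}$;
- free, $\mathsf F=\{0,\dots,m-1\}$;
- Neumann, $\mathsf N=\{0,2,\dots,2m-2\}$;
- Dirichlet, $\mathsf D=\{1,3,\dots,2m-1\}$.

(The boundary conditions called "free" in [5, 8] correspond to $\mathsf H$.)

To identify the class of a given wall it suffices to find the degrees below $m$. If $hu=0$ and $u$ is a decaying term plus a polynomial of degree less than $m$, possibly zero, then (7) gives

$$
\langle\chi_Lu,h\chi_Lu\rangle\to0\qquad(L\to\infty). \tag{9}
$$

By the Fejér–Riesz theorem, $\epsilon_\perp(p)=|g(e^{ip})|^2$ for a real polynomial $g(z)=\sum_{r=0}^\ell g_rz^r$ with no zeros in $|z|<1$. Write $(gu)_n=\sum_r g_ru_{n+r}$ and $\nabla u_n=u_{n+1}-u_n$.

*Every class occurs.* Given $A$, consider the wall defined by

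$$
\langle u,hu\rangle=\sum_{n\ge1}|(gu)_n|^2+t\sum_{j<m,\ j\notin A}|\nabla^ju_1|^2 . \tag{10}
$$

A similar sum-of-squares construction is used in [13]. For $u$ as in (9), every square must vanish. Hence $u$ is exactly a polynomial, and it is a combination of the $\binom{n-1}{j}$ with $j\in A$, $j<m$. Conversely, these polynomials solve $hu=0$. So (W2) holds and the class is $A$. For $\epsilon_\perp=t(2-2\cos p)^m$, any two walls (10) give an $h_D$ that is again a sum of squares, so (W1) holds as well.

*Repulsive walls are hard.* Let $W\ge0$, which includes the plain cut $W=0$, and extend $u$ by zero to $n\le0$. The quadratic form of $h$ is at least $\sum_{n\in\mathbb Z}|(gu)_n|^2$. Thus (9) forces $gu=0$, and recursively $u=0$. The class is $\mathsf H$.

Likewise, take any wall with $h\ge0$ and add a positive potential, however weak, on its first $w+\ell$ layers. Then (9) forces $u$ to vanish on those layers and hence everywhere. The class is again $\mathsf H$, so every other class requires tuning.

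### Reflection matrix

Collect the $\ell$ decaying solutions of (5) in a row vector $\phi(n)=\phi(0)\Lambda^n$. Here

$$
\Lambda=\operatorname{diag}(e^{-\xi_j})_{j<m}\oplus\Lambda_f
$$

is analytic in $\kappa$, and the fast block obeys $\|\Lambda_f^n\|\le Ce^{-cn}$ uniformly for small $\kappa$. For small $\kappa>0$ the general bulk solution is $\phi(n)v+\phi(-n)v'$.

With $y=(u_1,\dots,u_{w-\ell})$, the first $w$ equations take the form $M(y,v)+Kv'=0$. The matrices $M$ and $K$ are analytic in $\kappa$. The square matrix $M$ is invertible for $\kappa>0$, since a null vector would give an eigenvector of $h$ with negative energy. Solving for $v$ gives $v=\mathcal R(\kappa)v'$, with $\mathcal R$ meromorphic near $\kappa=0$. We need its slow–slow block $\mathcal R_s$.

By (8), $\dim\mathcal N(0)=m$, so the conditions defining $\mathcal N(E)$ have full rank at $E=0$. Therefore $\mathcal N(E)$ has a basis analytic in $E$. Label it by $a\in A$, so that the slow parts

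$$
f_a(z)=\sum_{j=0}^{2m-1}c_{ja}e^{\xi_jz}
$$

reduce at $E=0$ to polynomials with leading terms $z^a/a!$.

The $f_a$ solve $\prod_j(\partial_z-\xi_j)f=0$, an equation whose coefficients are analytic in $E$. The map from $(f^{(r)}(0))_{r<2m}$ to the values of $f$ at $2m$ consecutive integers is analytic in $E$ and invertible at $E=0$. Hence each $f_a^{(r)}(0)$ is analytic in $E$, and it is $O(\kappa^{2m})$ for $r>a$. It follows that

$$
\sum_j(\xi_j/\kappa)^r\,\kappa^ac_{ja}=\kappa^{a-r}f_a^{(r)}(0)=\delta_{ra}+O(\kappa),\qquad 0\le r<2m .
$$

Discrete Fourier inversion gives $\kappa^ac_{ja}=\eta_j^{-a}/2m+O(\kappa)$. The matrix $V=(\eta_j^{-a})_{j<m,\,a\in A}$ is invertible, being a Vandermonde matrix with rescaled columns. Since $\eta_{j+m}=-\eta_j$, we conclude that

$$
\mathcal R_s(\kappa)=R_A+O(\kappa),\qquad R_A=V\operatorname{diag}\big((-1)^a\big)_{a\in A}V^{-1}. \tag{11}
$$

The limit depends on the wall only through its class. In particular $R_{\mathsf N}=1$ and $R_{\mathsf D}=-1$.

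## 4. Casimir forces

On a lattice, the force per unit area is

$$
F_C(D)=-[\omega(D+1)-\omega(D)-\omega_b].
$$

Let the walls have classes $A$ and $B$. We shall show that $F_C$ is determined by the function

$$
Z_{AB}(x)=\det\big[1-R_AX(x)R_BX(x)\big],\qquad X(x)=\operatorname{diag}(e^{-x\eta_j})_{j<m}. \tag{12}
$$

This function is entire and tends to $1$ exponentially as $x\to+\infty$.

### Positivity of $Z_{AB}$

Consider solutions of $f^{(2m)}=(-1)^{m-1}f$. By (11), the conditions $f^{(r)}(0)=0$ for $r\notin A$ say that the decaying amplitudes equal $R_Av$, where $v$ is the vector of growing amplitudes. For such $f$, the conditions $f^{(r)}(x)=0$ for $r\notin B$ read $[X(-x)-R_BX(x)R_A]v=0$.

The two descriptions differ by invertible changes of coordinates that do not depend on $x$. With $\Sigma=\sum_{j<m}\eta_j=1/\sin(\pi/2m)$, we obtain

$$
e^{\Sigma x}Z_{AB}(x)=\text{const}\cdot\det\big[(e^{x\mathcal C})_{ra}\big]_{r\notin B,\ a\in A}. \tag{13}
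$$

Here $\mathcal C$ is the companion matrix: $\mathcal C\mathbf e_r=\mathbf e_{r-1}$ for $r\ge1$, and $\mathcal C\mathbf e_0=(-1)^{m-1}\mathbf e_{2m-1}$.

On the $m$-th exterior power, the sign $(-1)^{m-1}$ is cancelled by moving $\mathbf e_{2m-1}$ past the other $m-1$ vectors. The induced generator thus has nonnegative entries, a property of the signed cyclic shift familiar from total positivity [14]. So the minor in (13) has nonnegative Taylor coefficients. The constant is positive because $Z_{AB}\to1$. We conclude that $e^{\Sigma x}Z_{AB}(x)$ has nonnegative Taylor coefficients, and in particular $Z_{AB}(x)>0$ for $x>0$.

### Reduction to a determinant

Let $f$ be analytic and bounded by $\|f\|$ in a fixed complex neighborhood of $[0,\sup_D\|h_D\|]$. Then

$$
\operatorname{Tr}f(h_D)=D\int_{-\pi}^{\pi}\frac{dp}{2\pi}f(\epsilon_\perp(p))+\text{const}+O(\|f\|e^{-cD}). \tag{14}
$$

To see this, expand $f$ in the Chebyshev polynomials $T_n$ of that interval. The coefficients decay exponentially. The trace of $T_n(h_D)$ is bounded by $D$. It is exactly affine in $D$, with the bulk slope, once $D>2w+2n\ell$, because no closed walk of $n$ steps then touches both walls. Only terms with $n$ at least proportional to $D$ contribute to the error.

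Fix a small $\kappa_0$ and put $E_0=t\kappa_0^{2m}$. For $E\ge E_0$, apply (14) to $f(z)=\log(1-e^{-\beta(z+E)})$, for which $\|f\|=O(e^{-\beta E})$. For $E<E_0$, apply it to $\log[(1-e^{-\beta(z+E)})/(z+E)]$. Up to terms affine or exponentially small in $D$, this reduces (4) to

$$
\int_0^{E_0}d\varrho(E)\,\log\det(h_D+E).
$$

We evaluate the determinant by separating bulk and boundary equations, as is usual for corner-modified Toeplitz matrices [15]. Solve each of the rows $w<n<D-w$ for its last unknown. Each row contributes a factor $\pm\epsilon_\ell$.

Next, parametrize the resulting bulk solution as $\phi(n)v+\phi(D-n)v'$. This contributes $\det\Lambda^{-D}$ and a $D$-independent factor. The remaining rows are $M(y,v)+K\Lambda^Dv'$ and $M'(y',v')+K'\Lambda^Dv$. Taking a Schur complement gives

$$
\log\det(h_D+E)=D\log\Big|\frac{\epsilon_\ell}{\det\Lambda}\Big|+C(E)+\log|\mathcal Z_D(\kappa)|,\qquad
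\mathcal Z_D=\det\big(1-\mathcal R\Lambda^D\mathcal R'\Lambda^D\big). \tag{15}
$$

For fixed $E>0$ the last term vanishes as $D\to\infty$. The other terms therefore contribute only to $\omega_b$ and to the surface tension.

### The limit of large separation

The matrices $\mathcal R,\mathcal R'$ have at most poles at $\kappa=0$. Dropping $\Lambda_f^D$ therefore gives, for some fixed integer $b\ge0$,

$$
\mathcal Z_D(\kappa)=G(\kappa D,\kappa)+\kappa^{-b}O(e^{-cD}). \tag{16}
$$

This holds for $0<\kappa\le\kappa_0$ and for complex $\kappa$ with $0<|\kappa|\le1/D$. The function $G(x,\kappa)$ is (12) with $R_A,R_B,\eta_j$ replaced by $\mathcal R_s,\mathcal R_s',\xi_j/\kappa$. By (11), it is analytic in both variables and $G(x,0)=Z(x)\equiv Z_{AB}(x)$. Moreover, $|G-1|+|\partial_xG|\le Ce^{-cx}$ for $x\ge0$ and $0\le\kappa\le\kappa_0$.

We claim that

$$
\log|\mathcal Z_D(x/D)|\to\log Z(x),\qquad
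D\log\left|\frac{\mathcal Z_{D+1}(x/D)}{\mathcal Z_D(x/D)}\right|\to\frac{xZ'(x)}{Z(x)} \tag{17}
$$

in $L^1(x^{s-1}dx)$, where the left sides are set to zero for $x>\kappa_0D$. Choose $r<1/2$ so that $Z$ has no zeros in $0<|x|\le2r$.

For $x\ge r$, the function $Z$ is bounded away from zero. Then (16) gives both limits pointwise, with a majorant $Ce^{-cx}$. For the second limit we use $G(x+\kappa,\kappa)-G(x,\kappa)=\kappa\,\partial_xG+O(\kappa^2)$.

The range $x\le r$ needs care, since $Z(0)$ may vanish. By the Weierstrass preparation theorem, the zeros of $x^bG(x,x/D)$ in $|x|\le2r$ are a fixed number $n$ of Puiseux series in $1/D$, all tending to zero. By (16) and Rouché's theorem, the zeros $x_i(D)$ of the analytic function $x^b\mathcal Z_D(x/D)$ are exponentially close to these. Hence, for some $0<\delta\le1$,

$$
x_i(D)=O(D^{-\delta}),\qquad x_i(D+1)-x_i(D)=O(D^{-1-\delta}).
$$

Write $x^b\mathcal Z_D(x/D)=U_D(x)\prod_i(x-x_i(D))$. On $|x|=2r$, and therefore inside this circle, $U_D$ converges to the zero-free function $U=x^{b-n}Z$, and $U_{D+1}-U_D=O(D^{-1-\delta})$.

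The $L^1(0,r)$ distance between $\log|x-z|$ and $\log|x-z'|$ is $O(\varepsilon|\log\varepsilon|)$, where $\varepsilon=|z-z'|$. This proves the first limit. The second expression in (17) equals

$$
D\log\left|\frac{U_{D+1}(x+x/D)}{U_D(x)}\right|+(n-b)D\log\Big(1+\frac1D\Big)+D\sum_i\log\left|\frac{x-\frac{D}{D+1}x_i(D+1)}{x-x_i(D)}\right| .
$$

The last term is $O(D^{-\delta}\log D)$ in $L^1(0,r)$. The first two tend to $xU'/U+n-b=xZ'/Z$. This completes the proof of (17).

We now substitute $E=t(x/D)^{2m}$ in (2), apply (17), and integrate by parts in the expression for the force. The result is

$$
\beta\,[\omega(D)-D\omega_b-\sigma]=\frac{\Delta_{AB}(d)+o(1)}{D^{s}},\qquad
\beta F_C(D)=\frac{s\,\Delta_{AB}(d)+o(1)}{D^{s+1}}, \tag{18}
$$

where

$$
\boxed{\ \Delta_{AB}(d)=\Big(\frac{t}{4\pi t_0}\Big)^{\tau}\frac{\Gamma(s+1)}{\Gamma(\tau+1)}\,J_{AB}(s),\qquad
J_{AB}(s)=\frac1{\Gamma(s)}\int_0^\infty x^{s-1}\log Z_{AB}(x)\,dx .\ } \tag{19}
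$$

The total surface tension $\sigma$ is independent of $D$. It is finite because all the other terms are integrable over $E$.

Equations (18)–(19) are our first main result. They hold for every $m\ge1$, $d\ge2$, $T>0$ and every pair of non-binding walls. A negative $J_{AB}$ means attraction.

For two Neumann walls, $Z=\prod_{j<m}(1-e^{-2x\eta_j})$, and therefore

$$
J_{\mathsf{NN}}=-2^{-s}\zeta(s+1)\,\frac{\sin m\pi\tau}{\sin\pi\tau}. \tag{20}
$$

Such ratios of sines are understood as limits at integer $\tau$. Since $\Gamma(-\tau)\Gamma(1+\tau)=-\pi/\sin\pi\tau$, Eqs. (19)–(20) reproduce the amplitude of [7] for $\alpha=2m$. For $m=1$, $d=3$ and $t=t_0$ they give $-\zeta(3)/8\pi$, as in [3].

## 5. Sign of the force

From now on $m\ge2$. We define the *moments* of a class by

$$
q_k(A)=\frac1k\sum_{a\in A}\sin k\theta_a,\qquad k=1,\dots,m, \tag{21}
$$

and call $q_1$ its *charge*. The *order* of $A$ is the smallest $k$ with $q_k(A)\neq0$.

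### Structure of the reflection matrix

Put $z_a=e^{-i\pi a/m}$ and $P(z)=\prod_{a\in A}(z-z_a)$. Equation (11) is equivalent to $\sum_l(R_A)_{jl}z_a^l=z_a^{m+j}$ for all $a\in A$. Thus row $j$ of $R_A$ lists the coefficients of the remainder of $z^{m+j}$ modulo $P$. Complex conjugation and $z_a^{2m}=1$ give

$$
R_{m-1-j,\,m-1-l}=\overline{R_{jl}} . \tag{22}
$$

By (8), $\sum_{a\in A}\cos k\theta_a=\sum_{j<m}\cos k\theta_j=0$. Hence $\frac1k\sum_az_a^k=-ie^{i\pi k/2m}q_k$. If the moments below $k$ vanish, Newton's identities give

$$
P(z)=z^m+ie^{i\pi k/2m}q_k\,z^{m-k}+\text{lower powers}.
$$

Since $P(0)\ne0$, the order is at most $m$. It equals $m$ only for $\mathsf N$ and $\mathsf D$.

For $j<k$ the remainder of $z^{m+j}$ is simply $z^{m+j}-z^jP(z)$. Together with (22), this shows that a class of order at least $k$ has a banded reflection matrix:

$$
\begin{gathered}
R_{jl}=0\quad\text{for } |j-l|>m-k,\\
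R_{j,j+m-k}=\overline{R_{j+m-k,j}}=-ie^{i\pi k/2m}q_k\quad\text{for } 0\le j<k.
\end{gathered} \tag{23}
$$

We also need a bound valid for all classes. The quotient of $z^{m+j}$ by $P$ is $\sum_{i\le j}H_iz^{j-i}$, where $H_i$ is the complete symmetric polynomial of degree $i$ in the $z_a$, so $|H_i|\le m^i$. The coefficient of $z^n$ in $P$ has modulus at most $m^{\min(n,m-n)}$. Hence $|R_{jl}|\le(j+1)\,m^{j+\min(l,m-l)}$. Using (22) to reduce to $j\le(m-1)/2$, we obtain

$$
|R_{jl}|\le(2m)^{(\nu_j+\nu_l)/2},\qquad \operatorname{Re}\eta_j\ge\frac{\nu_j}{m},\qquad \nu_j=\min(2j+1,\,2m-2j-1). \tag{24}
$$

### Expansion in reflections

Expanding the logarithm of (12) gives

$$
\log Z_{AB}(x)=-\sum_{n\ge1}\frac1n\sum_{j_1,\dots,j_{2n}}(R_A)_{j_1j_2}(R_B)_{j_2j_3}\cdots(R_B)_{j_{2n}j_1}\,e^{-x\Theta},\qquad \Theta=\sum_{i=1}^{2n}\eta_{j_i}. \tag{25}
$$

Give each cycle $(j_1,\dots,j_{2n})$ the weight $\nu=\sum_i\nu_{j_i}$. Each value of $\nu_j$ occurs for at most two indices, so there are at most $3^\nu$ cycles of weight $\nu$. By (24), their total contribution is at most $(6me^{-x/m})^\nu$. The series therefore converges absolutely for $x\ge x_0=m\log(12m)$, and $|\log Z|\le1$ there.

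Let $A$ and $B$ both have order at least $k$, and put $\gamma_k=2\sin(\pi k/2m)$. We integrate the finitely many terms with $\nu<4k$ exactly, which replaces $e^{-x\Theta}$ by $\Theta^{-s}$ in $J_{AB}$. By (23), neighboring indices of a nonzero term obey $|\eta_{j_i}+\eta_{j_{i+1}}|\ge\gamma_k$. There are three kinds of terms.

*(a) $n=1$ and $|j_1-j_2|=m-k$.* These have weight at most $2k$ and, by (23), coefficient $-q_k(A)q_k(B)$. Their exponents are

$$
\Theta=\gamma_k\,e^{i\pi(2j+1-k)/2m},\qquad j=0,\dots,k-1 .
$$

Each occurs twice if $k<m$ and once if $k=m$. The sum of $\Theta^{-s}$ over $j$ is $\gamma_k^{-s}\sin(k\pi\tau)/\sin(\pi\tau)$.

*(b) $n=1$ and $|j_1-j_2|<m-k$.* Here $|\Theta|\ge\gamma_{k+1}\ge\gamma_k/\cos\frac{\pi}{2k+2}$. The last inequality holds because $\sin((k+1)u)/\sin(ku)$ decreases on $0<u\le\pi/(2k+2)$.

*(c) $n\ge2$.* Here $|\Theta|\ge\sqrt2\,\gamma_k$, as we now show. All the $\eta_{j_i}$ have arguments in $(-\pi/2,\pi/2)$. Color the $n$ positions with the largest arguments red and the rest blue, and let $\psi$ be an angle separating the two groups. The sum of a red and a blue vector has argument within $\pi/4$ of $\psi/2$.

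Each color occurs at least twice, so the cycle contains two disjoint neighboring red–blue pairs. Each of them projects onto the direction $\psi/2$ with length at least $\gamma_k/\sqrt2$. The other positions can be grouped into red–blue pairs, whose projections are nonnegative. This proves the bound.

Terms of types (b) and (c) thus contribute at most $C_km^{4k}\cos^s\frac{\pi}{2k+2}$ to $\gamma_k^sJ_{AB}$. Here and below, constants with subscript $k$ depend on $k$ alone.

It remains to bound the difference between $\log Z$ and the terms with $\nu<4k$. For $x\ge x_0$ it is at most $2(6m)^{4k}e^{-4kx/m}$.

For $x\le x_0$ we use the nonnegative Taylor coefficients found in Sec. 4. They make $\Sigma x+\log Z(x)$ a nondecreasing convex function of $\log x$. Comparing its values at $x_0$ and $2x_0$, and using $\Sigma\le m$, we bound its slope at $x_0$ by $(mx_0+2)/\log2$. Hence

$$
|\log Z(x)|\le Cmx_0\,[1+\log(x_0/x)],\qquad x\le x_0 ,
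$$

with an absolute constant $C$. In this range the retained terms total at most $2(6m)^{4k}$, while $e^{-4kx/m}\ge(12m)^{-4k}$.

For all $x>0$ the difference is therefore at most $C_km^{b_k}(1+1/x)e^{-4kx/m}$. Since $\gamma_k\le\pi k/m$ and $s\ge2$, it contributes at most $C_km^{b_k}(\pi/4)^s$ to $\gamma_k^sJ_{AB}$. Finally, $m\le s$, so all powers of $m$ can be absorbed into the exponentials. We arrive at

$$
\boxed{\ \left|\Big(2\sin\frac{\pi k}{2m}\Big)^{s}J_{AB}(s)+(2-\delta_{km})\,q_k(A)\,q_k(B)\,\frac{\sin k\pi\tau}{\sin\pi\tau}\right|\le C_k\,e^{-c_k\,m(d-1)} .\ } \tag{26}
$$

This is our second main result. It holds for all $m\ge\max(k,2)$, all $d\ge2$ and all classes of order at least $k$. The positive constants $C_k,c_k$ do not depend on $m$, $d$, $A$ or $B$. For $k=1$ there is no restriction on the classes.

We now draw the consequences of (19) and (26).

**1) Like charges attract.** For $k=1$ the ratio of sines equals one. If both walls are charged, then for all large $d$

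$$
\operatorname{sign}\Delta_{AB}(d)=-\operatorname{sign}\,[q_1(A)q_1(B)] . \tag{27}
$$

The uniformity of (26) makes this rule applicable in three dimensions too. There is an absolute constant $s_0$ such that (27) holds whenever $|q_1(A)q_1(B)|\ge1$ and $m(d-1)\ge s_0$.

The charges are the $2^m$ sums $\sum_{j<m}\pm\sin\theta_j$, in which at least $m/2$ of the sines are at least $1/2$. Erdős [16] proved that at most $\binom{n}{\lfloor n/2\rfloor}$ signed sums of $n$ reals of modulus at least one lie in an open interval of length two. So the fraction of classes with $|q_1|<1$ is $O(m^{-1/2})$. Rule (27) therefore holds simultaneously for all $d\ge2$, for all but a fraction $O(m^{-1/2})$ of the pairs.

**2) Persistent alternation is equivalent to neutrality.** Take $B=A$ and let $k$ be the order of $A$. For $k\ge2$, the ratio $\sin k\pi\tau/\sin\pi\tau$ is periodic and takes both signs. Hence *$\Delta_{AA}(d)$ changes sign at arbitrarily large $d$ if and only if $q_1(A)=0$.* The oscillating factor of [7], Eq. (20), is the extreme case $k=m$.

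If $m$ is prime, only $\mathsf N$ and $\mathsf D$ are neutral. For $m=2$ this is immediate. For odd prime $m$, neutrality means $\sum_az_a=0$, where even $a$ give $m$-th roots of unity and odd $a$ give their negatives. All $m$ roots must then have the same net coefficient. A zero coefficient would make $|A|$ even, so $A$ consists of all even or all odd indices.

Composite $m$ allows other patterns. For $\alpha=8$, the class $\{0,1,4,5\}$ has order two, and its amplitude oscillates at large $d$ like $-\cos\pi\tau$.

**3) Hard and free walls give a fixed sign.** For every $m$ and every $d\ge2$,

$$
\Delta_{\mathsf{HH}}=\Delta_{\mathsf{FF}}<0<\Delta_{\mathsf{HF}} . \tag{28}
$$

The shift $A\to A+m \pmod{2m}$ changes $z_a$ into $-z_a$ and $R_{jl}$ into $(-1)^{m+j+l}R_{jl}$. Hence $Z_{A+m,B+m}=Z_{AB}$, which gives the equality.

For the inequalities we may use any lattice realization, and we take $\epsilon_\perp=t(2-2\cos p)^m$. Recall that for a positive definite matrix, the ratio of its determinant to the preceding leading minor is the minimum of its quadratic form over vectors with last component one.

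For $W=W'=0$, the ratio $\det(h_{D+1}+E)/\det(h_D+E)$ is nonincreasing in $D$, since a trial vector can be padded by a zero in front. This is Szegő's classical argument [17]. By (15), $\log|\mathcal Z_D|$ is concave in $D$. It tends to zero, so it is nonpositive, and (17) gives $Z_{\mathsf{HH}}\le1$.

For a plain cut facing the free wall (10), $h_D=t(S^{-1})^{T}S^{-1}$. Here $S$ is the lower triangular Toeplitz matrix of $m$-fold summation. Thus

$$
\det(h_D+E)=t^{D-1}\det(1+\kappa^{2m}SS^T).
$$

The matrices on the right are leading blocks of one another. After reversing the order of components, the ratio of consecutive determinants becomes

$$
t\min_{v_1=1}\big(\|v\|^2+\kappa^{2m}\|Sv\|^2\big).
$$

Because $(Sv)_n$ involves only $v_1,\dots,v_n$, this minimum is nondecreasing in $D$. So $\log|\mathcal Z_D|$ is convex in $D$, and $Z_{\mathsf{HF}}\ge1$.

Neither $Z_{\mathsf{HH}}$ nor $Z_{\mathsf{HF}}$ is identically one, by (26) and $q_1(\mathsf F)=-q_1(\mathsf H)=\Sigma\neq0$. This proves (28). By Sec. 3, a weak repulsive potential at both walls therefore makes the force attractive at large $D$, whatever the original classes.

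**4) The case $\alpha=4$.** Here $R_{\mathsf N}=-R_{\mathsf D}=1$ and

$$
R_{\mathsf F,\mathsf H}=\begin{pmatrix}i&\pm(1-i)\\ \pm(1+i)&-i\end{pmatrix}.
$$

With $y=\sqrt2\,x$, Eq. (12) gives all ten pairs:

| Walls | $\frac12e^{y}Z_{AB}$ | Force at $d=3$ | Sign as $d$ varies |
|---|---|---|---|
| $\mathsf{HH},\ \mathsf{FF}$ | $\cosh y+\cos y-2$ | attractive | fixed |
| $\mathsf{HF}$ | $\cosh y+\cos y+2$ | repulsive | fixed |
| $\mathsf{NN},\ \mathsf{DD}$ | $\cosh y-\cos y$ | repulsive | alternates |
| $\mathsf{ND}$ | $\cosh y+\cos y$ | attractive | alternates |
| $\mathsf{NH},\ \mathsf{NF}$ | $\sinh y+\sin y$ | attractive | alternates |
| $\mathsf{DH},\ \mathsf{DF}$ | $\sinh y-\sin y$ | attractive | alternates |

The function for $\mathsf{HH}$ agrees with the continuum result of [5, 8]. The signs in the first four rows follow from (28), (20) and $J_{\mathsf{ND}}=-(1-2^{-s})J_{\mathsf{NN}}$.

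In the last two rows, $Z-1=\pm2e^{-y}\sin y-e^{-2y}$. Hence $J=\pm2^{1-s}\sin\pi\tau+O(8^{-s/2})$, which alternates. At $d=3$, the inequality $\log Z\le Z-1$ gives $J\le-1/64$.

**5) The case $\alpha=6$.** Apart from the four named classes, and up to the shift by $m$, there remain $\{0,3,4\}$ and $\{2,4,5\}$. For both, (11) gives $R^2=1$, $\operatorname{tr}R=1$ and $\det R=-1$. Also $R_{00}=\overline{R_{22}}=\prod_az_a=e^{i\vartheta}$ with $\vartheta=\mp\pi/3$, so $R_{11}=0$.

Put $u=e^{-x/2}$ and $y=\sqrt3x/2$. Expanding $Z_{AA}=\det(1-RX)\det(1+RX)$ yields

$$
Z_{AA}=\big[1-2u^3\cos(y-\vartheta)\big]^2-\big[2u\cos(y+\vartheta)-u^4\big]^2 .
$$

Therefore

$$
\log Z_{AA}\le Z_{AA}-1\le-2u^2-2u^2\cos(2y+2\vartheta)-4u^3\cos(y-\vartheta)+4u^5+4u^6 .
$$

Integrating term by term, we find

$$
J_{AA}\le-2+2\cdot2^{-s}+4\cdot3^{-s/2}+4\,(2/5)^{s}+4\cdot3^{-s}<0\qquad(s\ge3).
$$

Together with (28), this shows that for $\alpha=4$ and $\alpha=6$, two walls of the same class attract in every dimension $d\ge2$ unless that class is $\mathsf N$ or $\mathsf D$.

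## 6. Summary

We have derived the Casimir energy and force of the ideal Bose gas with normal dispersion $p^{2m}$ directly from a lattice Hamiltonian with general non-binding walls. The degrees of a wall's zero-energy solutions place it in one of $2^m$ classes. Apart from a bulk metric factor, the amplitude (19) depends only on the two classes.

The dependence of the sign on dimensionality is thus decided by the walls as well as by the dispersion. Identical walls give persistent alternation exactly when they are neutral, and the order of their first nonzero moment fixes the pattern. Neumann walls are neutral to the highest possible order. Plainly cut or repulsive walls are hard, and they attract for every even $\alpha$ and every $d\ge2$. Observing the repulsion predicted in [7] for $\alpha=4$, $d=3$ therefore requires tuning the walls in addition to the bulk. A hard wall facing a free one gives repulsion in every dimension.

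The analysis assumes finite-range hopping across the slab and the separation of lateral and normal motion, so it does not cover non-even $\alpha$. We have not computed the constants in (26). For the pairs and dimensions not settled in Sec. 5, the sign must be read from the integral (19). Whether the tuned classes survive interactions between the bosons is not addressed here.
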